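\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\FM}{\mathcal S}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bits}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rem}{Remark}

\title[Holomorphic bundles on toric orbifolds]{Holomorphic bundles on noncommutative toric orbifolds of arbitrary dimension}
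\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider holomorphic bundles on the noncommutative toric orbifold attached to a polarized abelian variety $X$, a finite group $G$ of its automorphisms and an irrational number $\theta$. For $\dim X=1$ Polishchuk proved that they form an abelian category, derived equivalent to that of $G$-sheaves on $X$. We prove that this holds in all dimensions if and only if $\theta$ is a Liouville number. More precisely, the derived equivalence always exists, and the first dimension in which the category can fail to be abelian is of order $\log\mu(\theta)$, where $\mu(\theta)$ is the irrationality exponent.
\end{abstract}
\maketitle

\section*{Introduction}

Let $X=V/\Gamma$ be an abelian variety, where $V=\C^n$, and let $\Theta\in\NS(X)_\R$, viewed as a Hermitian form on $V$. The algebra $A_\Theta$ of smooth functions on the noncommutative torus $T_\Theta$ consists of the series $\sum_{\gamma\in\Gamma}a_\gamma U_\gamma$ with rapidly decreasing coefficients, where
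$$U_\gamma U_{\gamma'}=\exp(\pi i\operatorname{Im}\Theta(\gamma,\gamma'))U_{\gamma+\gamma'}.$$
The complex structure is given by the derivations $\delta_j(U_\gamma)=\gamma_jU_\gamma$, where $\gamma_1,\ldots,\gamma_n$ are the coordinates of $\gamma$. A {\it holomorphic bundle} on $T_\Theta$ is a finitely generated projective right $A_\Theta$-module $P$ with commuting operators $\nabla_1,\ldots,\nabla_n$ such that
$$\nabla_j(fa)=\nabla_j(f)a+f\delta_j(a).$$
Let $G$ be a finite group of automorphisms of $X$ fixing $0$ and $\Theta$. A holomorphic bundle on $T_\Theta/G$ is a holomorphic bundle on $T_\Theta$ with an action of $G$ for which the module structure and the map $\nabla:P\to P\otimes V$ are equivariant. These bundles form an exact category $\Hol(T_\Theta/G)$.

Suppose that $X$ is an elliptic curve with principal polarization $H$, and $\Theta=\theta H$ with $\theta$ irrational. Building on \cite{PS} and \cite{P1}, Polishchuk proved in \cite{P2} that $\Hol(T_{\theta H}/G)$ is abelian and that its derived category is $D^b_G(X)$, the derived category of equivariant coherent sheaves. For $G=\Z/m\Z$ with $m=2,3,4,6$ he identified the latter with the derived category of a finite-dimensional algebra $\Lambda$.

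We find that in higher dimensions the answer depends on the arithmetic of $\theta$. Recall that the {\it irrationality exponent} $\mu(\theta)\in[2,\infty]$ is the supremum of the $s$ for which $|\theta-p/q|<q^{-s}$ has infinitely many solutions. The number $\theta$ is {\it Liouville} if $\mu(\theta)=\infty$.

\begin{thm}\label{mainthm}
Let $(X,H)$ be a polarized abelian variety of dimension $n$, let $G$ be a finite group of its automorphisms, and let $\theta$ be irrational.

\noindent (i) There is an equivalence $D^b(\Hol(T_{\theta H}/G))\simeq D^b_G(X)$.

\noindent (ii) If $\mu(\theta)>n2^{n-1}$, then $\Hol(T_{\theta H}/G)$ is abelian. It is the heart of a bounded $t$-structure on $D^b_G(X)$.

\noindent (iii) For every elliptic curve $E$ there is a constant $C$ with the following property. If $X=E^n$ with the product principal polarization and $n\ge C\log\mu(\theta)$, then $\Hol(T_{\theta H}/G)$ is not abelian.
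\end{thm}

For $n=1$ the hypothesis of (ii) always holds. Parts (ii) and (iii) match up to a constant factor in $n$, so we get the following.

\begin{cor}
For an irrational $\theta$, the categories $\Hol(T_{\theta H}/G)$ are abelian for all $(X,H,G)$ if and only if $\theta$ is Liouville. Otherwise the least dimension in which one of them is not abelian lies between $\frac12\log_2\mu(\theta)$ and $C\log\mu(\theta)$, where $C$ is an absolute constant.
\end{cor}

The description by a finite-dimensional algebra extends to wreath products. Indeed, the external power of the tilting object of \cite{P2}, induced to the wreath product, is again a tilting object.

\begin{cor}
Let $X=E^n$ and $G=(\Z/m\Z)^n\rtimes\Pi$, where $\Pi\subset S_n$ and $(E,m,\Lambda)$ is as in \cite{P2}. Then $D^b(\Hol(T_{\theta H}/G))\simeq D^b(\operatorname{mod-}(\Lambda^{\otimes n}*\Pi))$.
\end{cor}

For trivial $G$, part (i) is close to the Fourier--Mukai duality for cohesive modules announced by Block \cite{B} and proved by Antweiler and Block \cite{AB}. We give a direct proof in the form we need. The main results are (ii) and (iii). The closest earlier work is Polishchuk's recent paper \cite{P3}. It attaches $t$-structures to all real N\'eron--Severi classes on abelian surfaces, conjectures their existence in higher dimensions, and announces a comparison with holomorphic bundles in the case of surfaces.

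To prove (ii) we twist by a rational approximation of $\theta H$ and apply the usual Fourier--Mukai transform. This idea comes from the work of Jiang and Pareschi on cohomological rank functions \cite{JP}. We make it effective using the regularity bound of Chardin, Fall and Nagel \cite{CFN}.

To prove (iii) we write down one finite system of linear conditions on a holomorphic bundle. If the category were abelian, this system would produce an object with arbitrarily many direct summands. The system reproduces itself along the continued fraction of $\theta$. Its design is adapted from the self-simulating tilings with variable zoom factor of Durand, Romashchenko and Shen \cite{DRS}. The logarithmic bound uses a repeated squaring in the spirit of Mayr and Meyer \cite{MM}.

\section{The Fourier--Mukai transform}

\subsection{Generalities on holomorphic bundles}

Put $A=A_\Theta$. Right $A$-modules with commuting operators $\nabla_j$ satisfying the Leibniz rule are modules over an algebra $\DD\supset A$. Equivariant ones are modules over $\DD*G$. Let $\mathcal T$ be the thick subcategory generated by holomorphic bundles in the derived category of $\DD$-modules.

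\begin{lem}\label{ext-lem}
For holomorphic bundles $P,Q$ on $T_\Theta$, the space $\Ext^*_\DD(P,Q)$ is the cohomology of the Koszul complex of the operators $[\nabla_j,\cdot]$ on $\Hom_A(P,Q)$. It is finite-dimensional. There is a functional on $\Ext^n_\DD(P,P)$ which makes $\Ext^i_\DD(P,Q)$ and $\Ext^{n-i}_\DD(Q,P)$ dual to each other.
\end{lem}

\begin{proof}
The Koszul resolution of $P$ by modules induced from $A$ is projective, which gives the first assertion. Write $P=eA^r$ and $Q=e'A^r$ with self-adjoint idempotents $e,e'$. The operators $[\nabla_j,\cdot]$ differ from $\delta_j$ by left and right multiplications by matrices over $A$. These are bounded in all the Sobolev norms $(\sum(1+|\gamma|^2)^s|a_\gamma|^2)^{1/2}$. The Laplacian of the Koszul complex of the $\delta_j$ multiplies $U_\gamma$ by $|\gamma|^2$. Hence, for our differential $d$, the operator $d+d^*$ satisfies the elliptic estimates. So it has compact resolvent, and the cohomology is the finite-dimensional space of harmonic forms.

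The trace $\sum a_\gamma U_\gamma\mapsto a_0$ induces a trace on $\Hom_A(P,P)$ which kills all $[\nabla_j,u]$. This is the required functional. A nonzero harmonic form pairs nontrivially with the Hodge star of its adjoint, and the latter is closed.
\end{proof}

For $z\in V$ let $A_z$ denote the module $A$ with $\nabla_j=\delta_j+z_j$.

\begin{lem}\label{spec-lem}
If $P$ is a holomorphic bundle and $\Ext^*_\DD(A_z,P)=0$ for all $z\in V$, then $P=0$.
\end{lem}

\begin{proof}
The differential $d_z=\sum\xi_j(\nabla_j-z_j)$ on $P\otimes\bigwedge(\xi_1,\ldots,\xi_n)$ is acyclic. So $h_z=(d_z+d_z^*)^{-1}$ is a contracting homotopy, bounded in the $L^2$-norm and smooth in $z$. Right multiplication by $U_\gamma$ unitarily conjugates $h_z$ to $h_{z+\gamma}$. Hence $h_z$ and its derivatives are bounded uniformly in $z$.

Consider $(0,*)$-forms on $V$ with values in the completion of this complex, with the differential $d=\bar\partial+d_z$. We have $[d,h]=1+\bar\partial h$, and $\bar\partial h$ is nilpotent. So $h(1+\bar\partial h)^{-1}$ is a contracting homotopy for $d$ which acts pointwise and is uniformly bounded. For a compactly supported form $c$ let $I(c)$ be the integral of the coefficient of $d\bar z_1\cdots d\bar z_n$ in the part of $c$ free of the $\xi_j$. Then $I\circ d=0$, and therefore $\|I(c)\|\le\mathrm{const}\cdot\int_V\|dc\|$.

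Take a radial cutoff function $\rho$ on $\C$ equal to $1$ near $0$, and put $\rho_j=\rho(z_j/t)$. For $f\in P$ and $m>2n$ let
$$c=c_1\cdots c_nf,\qquad c_j=\rho_j\xi_j-\bar\partial\rho_j\sum_{k=0}^{m-1}z_j^{-k-1}\nabla_j^k.$$
Then $I(c)=\pi^nf$. Up to signs, $dc$ is the sum of the products in which one factor $c_j$ is replaced by $\bar\partial\rho_j\,\xi_j(\nabla_j/z_j)^m$. Thus $\int\|dc\|=O(t^{2n-m})$. Letting $t\to\infty$ we get $f=0$.
\end{proof}

\subsection{The transform}

Let $\mathcal P$ be the sheaf on $X$ whose sections over an open set are the holomorphic functions $f$ on its preimage in $V$ such that $f(z)e^{-\pi\Theta(z,z)/2}$ decreases rapidly over each compact subset of the open set. The formulas
$$(fU_\gamma)(z)=e^{\pi\Theta(z,\gamma)-\pi\Theta(\gamma,\gamma)/2}f(z-\gamma),\qquad \nabla_jf=z_jf$$
define an $\OO_X$-linear action of $\DD$, compatible with $G$. Locally $\mathcal P$ is the sheaf of holomorphic $A$-valued functions. We set
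$$\FM(F)=R\Gamma(X,F\otimes^{\mathbf L}\mathcal P).$$
For the skyscraper sheaf at the image of $z\in V$ we have $\FM(\OO_z)=A_z$. For a vector bundle $F$, the complex $\FM(F)$ is computed by the Dolbeault complex of $F$-valued forms on $V$ which become Schwartz after multiplication by $e^{-\pi\Theta(z,z)/2}$.

We use two facts from \cite{M1} and \cite{M2}. A semihomogeneous bundle $W$ of slope $\xi=c_1(W)/\rk W$ pulls back under some isogeny to a successive extension of line bundles, all with class the pull-back of $\xi$. If $\xi$ is positive (resp., negative) definite, then the Fourier--Mukai transform of $W$ is a semihomogeneous bundle of slope $-\xi^{-1}$ and rank $\rk W\cdot|\xi^n|/n!$, placed in degree $0$ (resp., $n$).

\begin{lem}\label{heis-lem}
Let $W$ be semihomogeneous of slope $\xi$. If $\xi+\Theta$ is positive (resp., negative) definite, then $\FM(W)$ (resp., $\FM(W)[n]$) is a holomorphic bundle.
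\end{lem}

\begin{proof}
Pulling back by an isogeny restricts the scalars to the subalgebra attached to a sublattice. By averaging, projectivity can be tested over this subalgebra. So we may assume that $W$ is a line bundle. In suitable coordinates $\FM(W)$ is then the Koszul complex of the operators $\partial/\partial\bar z_j+\pi z_j/2$ (resp., $\partial/\partial\bar z_j-\pi z_j/2$) on the Schwartz space of $V$. These are annihilation (resp., creation) operators. The Hermite expansion shows that the only cohomology is in degree $0$ (resp., $n$). It is the Schwartz space of $\R^n$, on which $\Gamma$ acts through the Schr\"odinger representation. By Rieffel's theorem \cite{R}, this Heisenberg module is finitely generated and projective.
\end{proof}

The line bundles $L$ with $c_1(L)+\Theta>0$ generate $D^b(X)$ as a thick subcategory. So $\FM$ takes values in $\mathcal T$. In particular, every $\FM(F)$ is perfect over $A$.

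\begin{prop}\label{FM-prop}
The functor $\FM$ from $D^b_G(X)$ to the derived category of $\DD*G$-modules is fully faithful, and its image contains $\Hol(T_\Theta/G)$.
\end{prop}

\begin{proof}
First let $G$ be trivial. Cohomological functors of finite type on $D^b(X)$ are representable (\cite{BVdB}, Theorem 1.1). So by Lemma \ref{ext-lem}, $\FM:D^b(X)\to\mathcal T$ has both adjoints. By \cite{Br}, Theorem 2.3, full faithfulness can then be tested on skyscraper sheaves. The Fourier expansion shows that $\Ext^*(A_z,A_{z'})=0$ for $z-z'\notin\Gamma$, and that $\Ext^*(A_z,A_z)=\bigwedge^*V$. The extension of $\OO_z$ by $\OO_z$ given by a tangent vector $v$ goes to the extension with constant connection form $v$. So the map of exterior algebras $\Ext^*(\OO_z,\OO_z)\to\Ext^*(A_z,A_z)$ is bijective.

A holomorphic bundle $P$ now fits into a triangle $\FM(F)\to P\to K\to\FM(F)[1]$ with $K$ right orthogonal to the image of $\FM$. The duality of Lemma \ref{ext-lem} extends by d\'evissage to $Q\in\mathcal T$. Applied to the bundles $\FM(L)$, it shows that $K$ is also left orthogonal to the image. Thus $K$ is a direct summand of $P$, and $K=0$ by Lemma \ref{spec-lem}.

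For general $G$, morphisms on both sides are obtained by taking invariants. Every equivariant bundle is a direct summand of an induced one, and $\FM$ commutes with induction. It remains to note that $D^b_G(X)$ is idempotent complete.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}(i)}

Let $\mathcal E$ be the category of $G$-bundles $F$ on $X$ such that $\FM(F)$ is a holomorphic bundle. Every $G$-bundle $F$ is a subbundle of a high power of an equivariant ample line bundle tensored with a representation of $G$. Iterating, we get a right resolution of $F$ in $\mathcal E$. Since $\Ext^{n+1}$ vanishes on $X$, the bundle $F$ is a direct summand, in the derived category, of the part of this resolution in degrees $[0,n]$. So $\FM(F)$ has Tor-amplitude in $[0,n]$ over $A$. By dimension shifting, the $n$-th cosyzygy of $F$ lies in $\mathcal E$. It follows that every morphism in $D^b_G(X)$ is isomorphic to a chain map of bounded complexes over $\mathcal E$.

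Now apply $\FM$ termwise. A bounded complex of holomorphic bundles whose only cohomology is a bundle $P$ splits over $A$, so it is isomorphic to $P$ in $D^b(\Hol(T_\Theta/G))$. By Proposition \ref{FM-prop}, the maps
$$\Hom_{D^b(\Hol(T_\Theta/G))}(P,Q[i])\to\Ext^i_{\DD*G}(P,Q)$$
are therefore surjective. For $i>0$ the left side is effaceable by surjections of bundles $P'\to P$, and hence so is the right side. Two effaceable $\delta$-functors which agree in degree $0$ coincide. So $D^b(\Hol(T_\Theta/G))$ embeds into the derived category of $\DD*G$-modules, with the same image as $\FM$. \qed

\section{Well approximable parameters}

\subsection{A criterion of projectivity}

Call a perfect complex {\it projective} if it is isomorphic to a projective module placed in degree $0$. Equivalently, the complex and its dual both lie in $D^{\le0}$.

\begin{lem}\label{proj-lem}
Let $Y$ be an abelian variety of dimension $n$ with a very ample line bundle $\OO(1)$. Let $\Psi$ be an exact functor from $D^b(Y)$ to perfect complexes over a ring. Assume that $\Psi(\OO(m))$ is projective for $|m|\le N$, and that $\Psi(\OO(m))[n]$ is projective for $m\ll0$. Then $\Psi(F)$ is projective for every $r$-regular coherent sheaf $F$ with $0\le r\le N-n(n+1)$.
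\end{lem}

\begin{proof}
The kernel of the surjection $H^0(F(r))\otimes\OO(-r)\to F$ is $(r+n+1)$-regular. So $F$ has a left resolution whose $i$-th term is a sum of copies of $\OO(-r-i(n+1))$. As before, $F$ is a direct summand of the part of this resolution in degrees $[-n,0]$. Hence $\Psi(F)\in D^{\le0}$.

Put $\Psi'(K)=\Psi(K^\vee)^\vee[-n]$, where $\vee$ is the derived dual. Then $\Psi'(\OO(m))$ is projective for $m\gg0$. By the same argument, for any coherent sheaf $K$ we have $\Psi'(K(m))\in D^{\le0}$ for $m\gg0$. Suppose the support of $K$ has dimension $d$, and choose $d+1$ sections of $\OO(m)$ with no common zero on it. The Koszul resolution
$$0\to K\to K(m)^{d+1}\to\cdots\to K((d+1)m)\to0$$
gives $\Psi'(K)\in D^{\le d}$. The support of $\mathcal Ext^i(F,\OO)$ has dimension at most $n-i$. Hence $\Psi'(F^\vee)\in D^{\le n}$, which means that $\Psi(F)^\vee\in D^{\le0}$.
\end{proof}

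\subsection{Proof of Theorem \ref{mainthm}(ii)}

We prove a more general statement.

\begin{thm}\label{ab-thm}
Assume that there are classes $\xi_k\in q_k^{-1}\NS(X)$, with $q_k$ positive integers, such that $\Theta-\xi_k$ is positive or negative definite and
$$q_k^{n2^{n-1}}\|\Theta-\xi_k\|\to0.$$
Then for every $F\in D^b_G(X)$ the cohomology modules of $\FM(F)$ are holomorphic bundles.
\end{thm}

If $\mu(\theta)>n2^{n-1}$, the assumption holds for $\Theta=\theta H$. Applying the theorem to the cone of a morphism of bundles, we see that its kernel and cokernel are bundles. Also, the standard $t$-structure restricts to the image of $\FM$. This gives Theorem \ref{mainthm}(ii).

\begin{proof}[Proof of Theorem \ref{ab-thm}]
We may forget $G$. Let $\FF:D^b(X)\to D^b(\hat X)$ be the Fourier--Mukai equivalence. Fix a very ample $\OO(1)$ on $\hat X$ of class $\hat H$, and let $H_0=\hat H^{-1}\in\NS(X)_{\mathbb Q}$. Every object is a direct summand of a bounded complex of sums of line bundles whose classes $\lambda$ satisfy $\lambda+\Theta>H_0$. So we may assume that $F$ is such a complex. Take $\xi=\xi_k$ and $q=q_k$ with $k$ large. The constants below do not depend on $k$.

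The integral alternating form $\operatorname{Im}(q\xi)$ vanishes on a direct summand of $\Gamma$ of rank $n$. So $\operatorname{Im}\xi$ is integral on a sublattice of index $q^n$. Pushing forward a line bundle from the corresponding covering, we get a semihomogeneous bundle $W$ of slope $\xi$ and rank $q^n$. Set
$$K=\FF(F\otimes W),\qquad \Psi=\FM(W^\vee\otimes\FF^{-1}(\cdot)).$$
Then $\FM(F)$ is a direct summand of $\Psi(K)$.

The terms of $K$ are sums of semihomogeneous bundles with slopes strictly between $-\hat H$ and $0$, and their total rank is $O(q^n)$. So no twist of a term has intermediate cohomology. By Horrocks' criterion, the push-forward of $K$ under a finite linear projection $\hat X\to\mathbb P^n$ is a complex of sums of line bundles. The vanishing of $H^0$ for twists $m\le0$ and of $H^n$ for $m\ge1$ restricts the degrees of these line bundles. Thus the push-forward comes from a complex of graded free $\C[t_0,\ldots,t_n]$-modules of rank $O(q^n)$, generated in degrees between $0$ and $n+1$. The same is true for $K^\vee$.

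By \cite{CFN}, Theorem 3.5(ii)$'$, a graded $\C[t_0,\ldots,t_n]$-module of positive rank with $g$ generators of degrees in $[0,B-1]$ and relations of degrees $\le B$ has regularity at most $(gB)^{2^{n-1}}$. Apply this with $B=n+2$ to the cokernels of the differentials, after adding a free summand. Passing from the cokernels to the cohomology modules increases the bound by at most $2$. So the cohomology sheaves of $K$ and of $K^\vee$ are $r$-regular with $r=O(q^{n2^{n-1}})$.

Put $\eta=\Theta-\xi$, and let $N$ be the largest integer with $-H_0<N\eta<H_0$. Our assumption gives $r+n(n+1)\le N$ for large $k$. The object $\FF^{-1}(\OO)$ is a skyscraper sheaf. For $m\ne0$ the object $\FF^{-1}(\OO(m))$ is a semihomogeneous bundle of slope $-H_0/m$, placed in degree $-n$ if $m>0$ and in degree $0$ if $m<0$. Apply Lemma \ref{heis-lem} to the forms $\eta-H_0/m$. It shows that $\Psi(\OO(m))$ is projective for $|m|\le N$.

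If $\eta<0$, it also shows that $\Psi(\OO(m))[n]$ is projective for $m\ll0$. By Lemma \ref{proj-lem}, $\Psi$ then takes the cohomology sheaves of $K$ to projective modules. So $\Psi(K)$ has finitely generated projective cohomology. If $\eta>0$, then $\Psi(\OO(m))[-n]$ is projective for $m\gg0$. In this case we apply the same argument to the functor $\Psi((\cdot)^\vee)^\vee$ and the complex $K^\vee$, and dualize.
\end{proof}

\section{Systems of linear conditions}

From now on we fix an elliptic curve $E$ and write $\HH_j=\Hol(T_{\theta H})$ for $X=E^j$. A {\it subbundle} is a submodule whose quotient is a holomorphic bundle. Tensor product over $\C$, followed by extension of scalars, gives external products $\boxtimes:\HH_i\times\HH_j\to\HH_{i+j}$. They are exact, because exact sequences of bundles split as sequences of modules. A product of nonzero bundles is nonzero, because traces multiply.

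\subsection{Structures and interpretations}

The systems below are the positive primitive formulas of the model theory of modules (see \cite{Pr}). All functors are $\C$-linear, and in abelian categories we argue with elements.

\begin{defi}
A {\it structure} is a bundle $M$ with a finite list of subbundles $R_a\subset M^{k_a}$, called {\it relations}. The list always includes the graph of addition and the graphs of multiplication by the scalars from a fixed finite set. We call these the {\it linear} relations.

A {\it system} consists of finitely many unknowns, some of which are declared free, and finitely many conditions $R_a(v_1,\ldots,v_{k_a})$, where each $v_t$ is an unknown or $0$. It {\it defines} a subbundle $R\subset M^k$ if, after any exact functor to an abelian category is applied, $R$ is the projection of the object of solutions to the free unknowns.
\end{defi}

The arities $k_a$ will be bounded by a constant. The product $M_1\boxtimes M_2$ of two structures has the relations $R\boxtimes M_2$ and $M_1\boxtimes R$, where $R$ runs over the relations of $M_1$ and $M_2$ respectively. A system which defines $R$ in $M_1$ defines $R\boxtimes M_2$ in the product.

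Suppose the free unknowns of a system $\Phi$ are divided into $i$ inputs and $j$ outputs. For a structure $M$ in an abelian category, the solutions project to some $R\subset M^i\oplus M^j$. The {\it value} of $\Phi$ is
$$\Phi(M)=\operatorname{pr}_1(R)/(R\cap M^i).$$
It is additive for direct sums of structures and for disjoint unions of systems. The {\it identity system}, which says that the input equals the output, has value $M$.

A {\it presentation} of $N$ in $M$ is a pair of subbundles $C\subset B\subset M$ with an isomorphism $B/C\simeq N$. An {\it interpretation} of a structure $N$ in $M$ is a presentation together with a list of systems defining $B$, $C$ and the preimages in $B^{k_a}$ of the relations of $N$. The preimages of the linear relations are defined by fixed systems in terms of $B$ and $C$, so we will not mention them.

We label unknowns, conditions, relations and the members of a list by binary strings. A system, or a list of systems, has {\it cost} at most $w$ if the labels have length at most $w$ and the following holds. There is a program of length at most $w$ which, using $w$ bits of memory, recognizes the labels and the free unknowns, and finds the relation and the arguments of any given condition. Running time is not restricted. Programs are codes of one-tape Turing machines with a binary alphabet. Other standard models change the cost by a bounded factor.

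The constants in $O(\cdot)$ depend only on $E$. There will be a parameter $\ell$ tending to infinity while the dimension $n$ stays fixed. We call a system or an interpretation {\it explicit} if its program has length $O_n(\log\ell)$, and {\it cheap} if its cost is $O_n(\log\ell)$. Note that $O_n(\log\ell)\le\ell$ for large $\ell$.

\begin{lem}\label{rules-lem}
(i) Given an interpretation of $N$ in $M$, every system for $N$ gives a system for $M$ with the same value. If the first defines $R$, the second defines the preimage of $R$. In particular, interpretations can be composed. The cost of any number of successive substitutions of this kind is $O(\text{sum of the costs})$, and similarly for the lengths of programs.

\noindent (ii) Interpretations of $N_i$ in $M_i$, at most $n$ in number, give an interpretation of $\boxtimes N_i$ in $\boxtimes M_i$. Suppose they have cost at most $w$, and are either all explicit or all given by the same program. Then the product has cost $O(w)+O_n(\log\ell)$, and in the first case it is explicit.
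\end{lem}

\begin{proof}
(i) Require every unknown to lie in $B$. Replace every condition by the system for its preimage, with new auxiliary unknowns. After several substitutions, a condition or an unknown is labelled by a path in the tree of substitutions. To find an argument of a condition, go up its path until that argument becomes $0$ or an unknown introduced at the current level. This needs memory only for the path and for one of the programs at a time.

(ii) View $B_i$, $C_i$ and the preimage $\widetilde R$ of a relation of $N_i$ as subbundles of the product and of its powers. Then $B=\bigcap B_i$ and $C=\sum(C_i\cap B)$ present $\boxtimes N_i$. The required preimage is $(\widetilde R\cap B^k)+C^k$.
\end{proof}

\subsection{Simulation}

For a structure $N$ let $N\bits b$ be the bundle of functions $v:\{0,1\}^b\to N$. Its relations are those of $N$, imposed pointwise, and the graphs of the {\it bit operators} $e^p_{\epsilon\epsilon'}$, where $1\le p\le b$ and $\epsilon,\epsilon'\in\{0,1\}$. By definition, $(e^p_{\epsilon\epsilon'}v)(y)$ is $0$ if $y_p\ne\epsilon$. Otherwise it is the value of $v$ at the string obtained from $y$ by replacing $y_p$ with $\epsilon'$. We embed $N$ into $N\bits b$ as the functions supported at the zero string.

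\begin{lem}\label{sim-lem}
There is a constant $c$ with the following property. Let $N$ be a structure with $O_n(\ell)$ relations, let $\Phi$ be an explicit system of cost at most $w$, and let $cw\le b=O_n(\ell)$.

\noindent (i) There is a cheap system whose value on $N\bits b$ is $\Phi(N)$.

\noindent (ii) If $\Phi$ defines $R\subset N^k$ with $k$ bounded, then $R\subset N\bits b^k$ is defined by a cheap system. The same holds for lists of $O_n(\ell)$ systems.
\end{lem}

\begin{proof}
Encode the labels by strings of length $b$ in which all but the first $O(w)$ bits are zero. An assignment to all unknowns of $\Phi$ is recorded by one element $v\in N\bits b$. For a partial map $g$ from $\{0,1\}^b$ to itself, let $g^*v$ be $v\circ g$ extended by zero. Let $g_{a,t}$ send each condition with relation $R_a$ to its $t$-th argument, provided that this argument is an unknown. Then $\Phi$ says that
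$$(g_{a,1}^*v,\ldots,g_{a,k_a}^*v)\in R_a\quad\text{for all }a.$$
The new free unknowns also have the form $g^*v$. For (i) we take for $g$ the identity on the inputs, or on the outputs. For (ii) we take the maps defined only at the zero string, with values the free unknowns of $\Phi$. So it suffices to define the graph of each $g^*$ by a cheap system.

If $c$ is large, $g$ is computed by a machine whose tape is the given string of $b$ bits. It rejects strings which are not labels, runs the program of $\Phi$ in the zero part of the tape, and leaves the answer on the tape or rejects. Its control state $\kappa$, in which we include $a$, $t$ and the position of the head, takes $O_n(\log\ell)$ bits. Its transition rule is computable with the same amount of memory.

Introduce an unknown $v_\kappa\in N\bits b$ for every state. Impose $v_\kappa=v$ for accepting states and $v_\kappa=0$ for rejecting states. For any other state let $p$ be the position of the head, and suppose that on reading $i\in\{0,1\}$ the machine writes $\epsilon_i$ and passes to $\kappa_i$. Impose
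$$v_\kappa=e^p_{0\epsilon_0}v_{\kappa_0}+e^p_{1\epsilon_1}v_{\kappa_1}.$$
These equations say that $v_\kappa(y)$ is constant along each run. They are solvable for every $v$, since we may put $0$ on the configurations which never halt. The machine halts from its initial state on every string, so they force $v_{\mathrm{initial}}=g^*v$.
\end{proof}

\section{Parameters of finite irrationality exponent}

\subsection{A structure on the elliptic curve}

For irrational $x$ put $r_x=\deg+x\rk$. Let $\CC^x\subset D^b(E)$ be the heart generated by the semistable sheaves $F$ with $r_x(F)>0$ and the shifts $F[1]$ of those with $r_x(F)<0$. Denote its cohomology functor by $H^0_x$. By Lemma \ref{heis-lem} and Proposition \ref{FM-prop}, $\FM$ identifies $\CC^\theta$ with $\HH_1$, as in \cite{PS} and \cite{P1}. Autoequivalences of $D^b(E)$ preserve semistability and the order of phases, and they realize all of $\operatorname{SL}_2(\Z)$ on ranks and degrees. If $\sigma$ is an autoequivalence and $r_x\circ\sigma$ is a positive multiple of $r_y$, then $\sigma(\CC^y)$ is an even shift of $\CC^x$.

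Let $o\in E$ be the origin, and put
$$L=\OO(3o),\qquad P=\OO\oplus L\oplus L^2,\qquad J=(\OO_{9o})^{\oplus9}.$$
Let $0<x<1$. Restriction to $9o$ gives a map $\iota:P\to J$. It is a monomorphism in $\CC^x$, because $L^i(-9o)[1]\in\CC^x$ for $i\le2$. Surjections $(L^2)^{\oplus2}\to L^3\to\OO_{9o}$ give an epimorphism $\pi:P^{18}\to J$ in $\CC^x$. We make $J$ a structure in $\CC^x$. Its nonlinear relations $R_a$ are $(\iota^{\oplus18},\pi):P^{18}\to J^{19}$ and $(\iota,\iota e):P\to J^2$, where $e$ runs through a basis of $\operatorname{End}(P)$.

For a morphism $f:F\to J^k$ in $D^b(E)$, we call the image of $H^0_x(f)$ a {\it standard} subobject of $J^k$.

\begin{lem}\label{def-lem}
Every standard subobject is defined by a system independent of $x\in(0,1)$, once finitely many suitable scalars are allowed.
\end{lem}

\begin{proof}
Let $F'$ be the cone of $f$. It suffices to define the kernel of $H^0_x(g)$, where $g$ is the composition $P^{18k}\to J^k\to F'$. Represent $F'$ by a bounded below complex $K$ of sums of the bundles $L^j$ with $j\ge3$. Then $g$ is given by a chain map. All the terms lie in $\CC^x$, so the kernel is $\{u: g(u)\in d(K^{-1})\}$.

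It remains to present each $L^j$ as a quotient of a power of $P$, so that the kernel and the preimages of the graphs of all maps $L^i\to L^j$ are defined independently of $x$. A base point free pencil in $H^0(L)$ gives exact sequences
$$0\to L^{j-1}\to(L^j)^{\oplus2}\to L^{j+1}\to0$$
in $\CC^x$, compatible with multiplication by $H^0(L)$. Starting from $P$, they give by induction the presentations and the maps $L^j\to L^{j+1}$. These maps generate all the others, since $\bigoplus H^0(L^j)$ is generated in degree $1$.
\end{proof}

\subsection{Renormalization}

\begin{lem}\label{step-lem}
There is a finite set $\Sigma\subset\mathbb Q$ with the following property. For every irrational $x\in(0,1)$ there are an irrational $x'\in(0,1)$, an integer $j\ge2$ and a faithful exact functor $\sigma:\CC^{x'}\to\CC^x$ such that:

\noindent (a) $j=O(1/\operatorname{dist}(x,\Sigma))$, and $x'$ is the image of $x$ under a matrix in $\operatorname{SL}_2(\Z)$ with entries $O(j)$.

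\noindent (b) For $2\le K\le j$ there is a flag $J\supset J_0\supset\cdots\supset J_K$ with isomorphisms $J_i/J_{i+1}\simeq\sigma(J)$. The preimages $\Delta_{ii'}\subset J_i\oplus J_{i'}$ of the diagonal are defined by systems computed from $(K,i,i')$ with memory $O(\log K)$.

\noindent (c) For the first or the last of these quotients, the preimages of the relations $\sigma(R_a)$ are defined by systems computed from $j$ with memory $O(\log j)$.

\noindent Only finitely many programs and scalars are used in (b) and (c).
\end{lem}

\begin{proof}
By compactness it suffices to treat the irrational $x$ near a given point $x_0\in[0,1]$.

{\it Case 1: $x_0$ is irrational.} Choose a convergent $p/q<x_0$ with $q\ge18$. For $x$ near $x_0$ we have $0<q(qx-p)<1$. Let $\sigma$ be an autoequivalence taking $\OO_o$ to a stable bundle $W$ of rank $q$ and degree $-p$. It maps some $\CC^{x'}$ onto $\CC^x$. After precomposing with a twist by a line bundle, we have $x'\in(0,1)$ for $x$ near $x_0$.

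The cone of the evaluation map $W^{\oplus q}\to\OO_o$ is the spherical twist of $\OO_o$ along $W$. It is a stable bundle shifted by $1$, and it has $r_x=1-q(qx-p)>0$. So the evaluation map is a monomorphism in $\CC^x$. Let $F_9$ be the indecomposable unipotent bundle of rank $9$. By Atiyah's classification \cite{At}, $\sigma(\OO_{9o})\simeq W\otimes F_9$. Hence
$$\sigma(J)^{\oplus2}\subset W^{\oplus q}\otimes F_9\subset\OO_o\otimes F_9=\OO_o^{\oplus9}\subset J.$$
Take $j=2$ and the flag $\sigma(J)^{\oplus2}\supset\sigma(J)\supset0$. All subobjects in (b) and (c) are standard, so Lemma \ref{def-lem} applies.

{\it Case 2: $x_0=p/q$ and $x<x_0$.} Take an autoequivalence sending $\OO_o$ to $W[1]$, with $W$ stable of slope $-p/q$. It identifies $\CC^x$ with $\CC^y$, where $y=q^{-2}(x_0-x)^{-1}+\mathrm{const}$. Under this identification the old object $J$ becomes a semistable bundle $Y$ of rank $81q$. For $x$ close to $x_0$, any given exact sequence of sheaves is exact in $\CC^y$, and any given subsheaf of a power of $Y$ is standard.

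Write $\lfloor y\rfloor=m+9j$, where $m$ belongs to a fixed set of nine consecutive integers. We take these so large that $Y(-9jo)\in\CC^y$. Put
$$x'=y-\lfloor y\rfloor,\qquad\sigma(F)=F(-\lfloor y\rfloor o)^{\oplus9q}.$$
Let $s,t$ be sections of $\OO(9o)$ such that $s$ has divisor $9o$ and $t(o)\ne0$. For a sheaf $F$ let $\Xi_F\subset F\oplus F$ be the image of $(s,t):F(-9o)\to F\oplus F$. If $F(-9jo)\in\CC^y$, then for $i\le j$ the $i$-fold composition of this binary relation is
\begin{equation}\label{chain-eq}
\Xi_F^i=\{(s^iu,t^iu):u\in F(-9io)\}.
\end{equation}
This follows by induction from the Koszul sequences of the pairs $(t^i,s)$ for $i<j$, whose terms lie in $\CC^y$.

Take $J_i=s^iY(-9io)\subset Y$. The quotient $Q=J_0/J_1=Y|_{9o}$ is isomorphic to $J(-mo)^{\oplus9q}$. We fix such an isomorphism and identify $\sigma(J)$ with $Q$ by means of $t^j$. The map $s^iu\mapsto t^iu$ identifies $J_i/J_{i+1}$ with $Q$. By \eqref{chain-eq}, $\Delta_{i0}$ is $\Xi_Y^i$ followed by congruence modulo $J_1$. So it is defined by a chain of $i$ copies of one fixed system, followed by another fixed system. Since $\Delta_{ii'}=\Delta_{i'0}^{-1}\circ\Delta_{i0}$, this proves (b).

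For (c), let $R\to J^k$ be a map of sheaves which is a monomorphism in $\CC^{x'}$, and put $F=R(-mo)^{\oplus9q}$. We have a fixed map $F\to Q^k$. The relation $\sigma(R)$ is the image under this map of $t^jF(-9jo)$, which is the second projection of $\Xi_F^j$. The sheaf $F$ is a quotient of a sum of negative twists of $Y$, so it is a subquotient of a power of $Y$. The preimages of $\Xi_F$ and of the graph of $F\to Q^k$ in powers of $Y$ are fixed subsheaves, and hence are standard. So the preimage of $\sigma(R)$ is again defined by a chain, with $j$ copies of one fixed system.

{\it Case 3: $x_0=p/q$ and $x>x_0$.} The functor $\mathbb D=R\mathcal Hom(\cdot,\OO(-o))[1]$ is an anti-equivalence between $\CC^x$ and $\CC^{1-x}$, and $\mathbb DJ\simeq J$. For $R\subset J^k$ put $R^\perp=\mathbb D(J^k/R)$. This operation preserves standard subobjects and flags. Up to signs of coordinates, it commutes with composition of relations and with passing to preimages under presentations. Each $R_a^\perp$ is a sheaf, because the map of sheaves $R_a\to J^{k_a}$ has locally free kernel and torsion cokernel. So we may apply Case 2 to $1-x$ and the relations $R_a^\perp$, and then dualize. The chains of standard relations found there become chains of standard relations.
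\end{proof}

The scalars used in this lemma form the finite set in the definition of a structure. We call the passage from $x$ to $x'$ a {\it step} of {\it weight} $\omega=\lfloor\log_2j\rfloor\ge1$. Given an exact functor $\phi:\CC^x\to\HH_1$, we say that the step leads from the structure $M$ to the structure $M'$, where
$$M=\phi(J)\boxtimes\phi(J),\qquad M'=\phi\sigma(J)\boxtimes\phi\sigma(J).$$
Let $Z$ denote the bundle $M'$ equipped with its linear relations only.

\begin{lem}\label{pair-lem}
(i) For $1\le h\le\omega$ there is an interpretation of $Z\bits h$ in $M$ of cost $O(h)$.

\noindent (ii) For every relation $R$ of $M'$ there are relations $R(j')$ on $Z$, where $0\le j'<2^{\omega+1}$, such that $R(j)=R$. Imposed pointwise on $Z\bits h$, they have preimages in $M$ defined by a list of systems of cost $O(\omega)$.

\noindent (iii) The programs in (i) and (ii) have length $O(\log(2\omega))$.

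\noindent (iv) If successive steps of total weight $\lambda$ lead from $M$ to $M''$, then $M''\bits\lambda$ has an interpretation in $M$ of cost $O(\lambda)$.
\end{lem}

\begin{proof}
We omit $\phi$. Take the flag with $K=2^h$ and put
$$B=\sum_{i+i'=K-1}J_i\boxtimes J_{i'},\qquad C=\sum_{i+i'=K}J_i\boxtimes J_{i'}.$$
Splitting the flag as a flag of modules, we see that these are subbundles and that
$$B/C=\bigoplus_{i+i'=K-1}(J_i/J_{i+1})\boxtimes(J_{i'}/J_{i'+1})=Z\bits h.$$
The coordinates of $u\in B$ are found as follows. Write $u=\sum u_i$ with $u_i\in J_i\boxtimes J_{K-1-i}$, using the partial sums as unknowns. Then move each $u_i$ to the square of the quotient singled out in Lemma \ref{step-lem}(c). For this we apply one of the relations $\Delta$ in the first factor and then one in the second, by the formula in the proof of Lemma \ref{rules-lem}(ii). In these coordinates $C$ and each bit operator are given by $K$ equalities. This proves (i).

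To define $R(j')$, run the program of Lemma \ref{step-lem}(c) with $j'$ in place of $j$. The resulting system defines some subobject in $\CC^x$, and we take the relation it induces on the quotient $\sigma(J)$. Imposing this on all $K$ coordinates gives (ii). The programs need to know only $h$ and $\omega$, which gives (iii).

Adding $j$ to the program proves (iv) for one step. For several steps, apply each presentation pointwise in the bits created earlier, and compose. Each step uses only the non-bit relations of the preceding structure. So Lemma \ref{rules-lem}(i) defines, at cost $O(\lambda)$, the final presentation $B/C$ and the preimages of the relations of $M''$. It also defines the preimage $\widetilde e$ of the graph of each bit operator at the stage where that bit is created. This operator commutes with the later presentations, so its final preimage is $(\widetilde e\cap B^2)+C^2$.
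\end{proof}

\subsection{Steps of large weight}

A large partial quotient of $\theta$ gives a step of large weight. With enough tensor factors, such a step can be made at a much smaller cost.

\begin{prop}\label{heavy-prop}
Let $n_0$ be a sufficiently large even number, depending only on $E$. Let $\nu=2(r+1)n_0$ and $n\ge2\nu$. Suppose a step of weight $\omega$, where $\ell\le\omega\le2^r\ell$, leads from $M$ to $M'$. If $\ell$ is large, then $M'^{\boxtimes\nu}\bits{n_0\omega}$ is a direct summand of a structure which has an interpretation in $M^{\boxtimes\nu}$ of cost $O(\ell)$.
\end{prop}

\begin{proof}
Put $\mathbf M=M^{\boxtimes\nu/2}$ and $\mathbf Z=Z^{\boxtimes\nu/2}$.

{\it 1. Creating the bits.} For $0\le i\le r$ let $h_i=\min(2^i\ell,\omega)$, and put
$$N_i=Z^{\boxtimes(i+1)n_0}\boxtimes M^{\boxtimes(r-i)n_0},\qquad S_i=N_i\bits{n_0h_i}.$$
By Lemmas \ref{pair-lem} and \ref{rules-lem}(ii), $S_0$ has an explicit interpretation in $\mathbf M$ of cost $O(\ell)$. Likewise, $S_{i+1}$ has an explicit interpretation in $N_i$ of cost $O(h_{i+1})=O(h_i)$. The constants do not depend on $n_0$. So for large $n_0$, Lemma \ref{sim-lem}(ii) gives a cheap interpretation of $S_{i+1}$ in $S_i$. Composing, we get an explicit interpretation of $S_r=\mathbf Z\bits{n_0\omega}$ in $\mathbf M$ of cost $O(\ell)$.

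{\it 2. Defining the relations.} Write
$$S_r=S\bits b,\qquad S=\mathbf Z\bits{\omega+1+n_0\omega/2},\qquad b\ge n_0\omega/4.$$
Let $\rho:B\to S$, with kernel $C$, be the resulting presentation of $S\subset S_r$ in $\mathbf M$. Read the first $\omega+1$ bits of $S$ as an integer $j'$, so that $S=\bigoplus_{j'}S(j')$. For a relation $R$ of $M'^{\boxtimes\nu/2}$, let $R^*\subset S^k$ be the relation which on each $S(j')$ is $R(j')$, imposed pointwise. We claim that $\widetilde R=\rho^{-1}(R^*)$ is defined in $\mathbf M$ by an explicit system of cost $O(\omega)$.

Take the product of all the presentations of the $Z\bits{h_i}$ used above, and set the bits which do not belong to $S$ equal to zero. This gives a second presentation $\rho'$ of $S$. By construction it is a restriction of $\rho$, so
$$\widetilde R=\rho'^{-1}(R^*)+C^k.$$
A tuple lies in $R^*$ if and only if, for every $j'$, its projection to $S(j')$ satisfies $R(j')$ pointwise. This projection is a product of $\omega+1$ bit operators. So the claim follows from Lemmas \ref{pair-lem}(i)--(iii) and \ref{rules-lem}.

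{\it 3. Reducing their cost.} Consider the presentation $\rho\boxtimes\rho$ of $S\boxtimes S$ in $\mathbf M\boxtimes\mathbf M$. Its domain, its kernel and the preimages of the bit operators have cost $O(\ell)$. For the relations of the first factor we use the $b$ spare bits of the second. By Lemma \ref{sim-lem}(ii), for large $n_0$ the subbundle $\widetilde R\boxtimes S$ is defined by a cheap system in
$$(\mathbf M\boxtimes S)\bits b=\mathbf M\boxtimes S_r.$$
By part 1, this structure has an interpretation in $\mathbf M\boxtimes\mathbf M$ of cost $O(\ell)$. Take the preimage of $\widetilde R\boxtimes S$ under it, and intersect with $(B\boxtimes B)^k$. The result is the preimage of $R^*\boxtimes S$ under $\rho\boxtimes\rho$, and it has cost $O(\ell)$. The relations $S\boxtimes R^*$ are treated symmetrically.

Finally, discard the operators on the first $\omega+1$ bits of each copy of $S$. Then $S\boxtimes S$ is the direct sum of the structures $S(j')\boxtimes S(j'')$. The summand with $j'=j''=j$ is $M'^{\boxtimes\nu}\bits{n_0\omega}$.
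\end{proof}

\subsection{Proof of Theorem \ref{mainthm}(iii)}

Let $\mu=\mu(\theta)<\infty$. Start with $x=\theta-\lfloor\theta\rfloor$ and an equivalence $\CC^x\simeq\HH_1$, and apply Lemma \ref{step-lem} indefinitely. After steps of total weight $\lambda$, the current parameter is the image of $x$ under a matrix with entries at most $2^{O(\lambda)}$. There is $c_\theta>0$ such that $|ax+b|\ge c_\theta\max(|a|,1)^{-\mu}$ for all integer pairs $(a,b)\ne(0,0)$. So for large $\lambda$ the current parameter is at distance at least $2^{-O(\mu\lambda)}$ from $\Sigma$. Hence the next step has weight at most $c_0\mu\lambda$, where $c_0$ depends only on $E$.

Let $r$ be the least positive integer with $2^r\ge2c_0\mu$, and let $\nu=2(r+1)n_0$. The constant $n_0$ will depend only on $E$. So $2\nu=O(\log\mu)$, and it suffices to treat $n\ge2\nu$.

We group the steps as follows. Suppose we have reached the structure $M$, and the total weight $\ell$ so far is large. Continue until the total weight first reaches a value $\ell'\ge2\ell$, and let $M'$ be the structure at that moment. Then $\ell'=O_n(\ell)$. We claim:
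\begin{equation}\label{claim-eq}
\parbox{0.82\textwidth}{for some $b$ with $n_0\ell'/3\le b=O_n(\ell)$, the structure $M'^{\boxtimes\nu}\bits b$ is a direct summand of a structure interpreted in $M^{\boxtimes\nu}$ at cost $O(\ell)$.}
\end{equation}
Let $\omega$ be the weight of the last step. If $\omega\le\ell$, then $\ell'-\ell\le2\ell$. In this case we use Lemmas \ref{pair-lem}(iv) and \ref{rules-lem}(ii), and $b=\nu(\ell'-\ell)$. If $\omega>\ell$, then $\omega\le2^r\ell$ and $\ell'\le3\omega$. In this case we use the same lemmas for the earlier steps of the group, setting their bits equal to zero. We use Proposition \ref{heavy-prop} for the last step, and $b=n_0\omega$. This proves \eqref{claim-eq}.

Substituting the interpretation \eqref{claim-eq} into a cheap system gives, for large $\ell$, a system of cost at most $c_1\ell$. Here $c_1$ depends only on $E$; in particular, it does not depend on $n_0$. All the structures $M^{\boxtimes\nu}$ have the same list of relation labels. Let $\Omega_\ell$ be the disjoint union of the identity system and of {\it all} systems in these relations of cost at most $c_1\ell$, one for each program.

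A label of $\Omega_\ell$ consists of a program and a label for that program. One can run a program with memory $c_1\ell$ on all labels, and detect whether it loops or exceeds its bounds, using memory $O(\ell)$. So $\Omega_\ell$ is explicit and has cost at most $c_2\ell$, where $c_2$ depends only on $E$. We now fix $n_0\ge3cc_2$, large enough for Proposition \ref{heavy-prop}, where $c$ is the constant of Lemma \ref{sim-lem}.

Suppose that $\HH=\Hol(T_{\theta H}/G)$ is abelian for $X=E^n$. Multiplying by a nonzero bundle in the remaining $n-2\nu$ variables and inducing to $G$ gives a functor $\HH_{2\nu}\to\HH$ which kills no nonzero object. It is exact, because a short exact sequence of bundles is a kernel--cokernel pair in $\HH$. We compute the values of systems in $\HH$.

By Lemma \ref{sim-lem}(i), $\Omega_{\ell'}(M'^{\boxtimes\nu})$ is the value of a cheap system on $M'^{\boxtimes\nu}\bits b$. By \eqref{claim-eq}, it is therefore a direct summand of the value on $M^{\boxtimes\nu}$ of a system of cost at most $c_1\ell$. That system is one of the components of $\Omega_\ell$. Hence
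$$M^{\boxtimes\nu}\oplus\Omega_{\ell'}(M'^{\boxtimes\nu})\quad\text{is a direct summand of}\quad\Omega_\ell(M^{\boxtimes\nu}).$$
Iterating, we see that the single object $\Omega_\ell(M^{\boxtimes\nu})$ has decompositions into arbitrarily many nonzero summands. But its endomorphism algebra is finite-dimensional by Lemma \ref{ext-lem}. This is a contradiction. \qed

\begin{rem}
We have not estimated the constant $C$, and we do not determine the exact set of $\theta$ for which the category is abelian in a given dimension. The proof of (iii) uses the product structure of $E^n$. It leaves open whether the category can fail to be abelian for a simple $X$ and a transcendental $\theta$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{AB} P.~Antweiler, J.~Block, {\it A noncommutative Grauert theorem and Fourier--Mukai duality for generalized complex tori}, arXiv:2610.01945.
\bibitem{At} M.~F.~Atiyah, {\it Vector bundles over an elliptic curve}, Proc. London Math. Soc. 7 (1957), 414--452.
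\bibitem{B} J.~Block, {\it Duality and equivalence of module categories in noncommutative geometry II: Mukai duality for holomorphic noncommutative tori}, arXiv:math/0604296.
\bibitem{BVdB} A.~Bondal, M.~Van den Bergh, {\it Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. 3 (2003), 1--36.
\bibitem{Br} T.~Bridgeland, {\it Equivalences of triangulated categories and Fourier--Mukai transforms}, Bull. London Math. Soc. 31 (1999), 25--34.
\bibitem{CFN} M.~Chardin, A.~L.~Fall, U.~Nagel, {\it Bounds for the Castelnuovo--Mumford regularity of modules}, Math. Z. 258 (2008), 69--80.
\bibitem{DRS} B.~Durand, A.~Romashchenko, A.~Shen, {\it Fixed-point tile sets and their applications}, J. Comput. System Sci. 78 (2012), 731--764.
\bibitem{JP} Z.~Jiang, G.~Pareschi, {\it Cohomological rank functions on abelian varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020), 815--846.
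\bibitem{MM} E.~Mayr, A.~Meyer, {\it The complexity of the word problems for commutative semigroups and polynomial ideals}, Adv. Math. 46 (1982), 305--329.
\bibitem{M1} S.~Mukai, {\it Semi-homogeneous vector bundles on an abelian variety}, J. Math. Kyoto Univ. 18 (1978), 239--272.
\bibitem{M2} S.~Mukai, {\it Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981), 153--175.
\bibitem{P1} A.~Polishchuk, {\it Classification of holomorphic vector bundles on noncommutative two-tori}, Doc. Math. 9 (2004), 163--181.
\bibitem{P2} A.~Polishchuk, {\it Holomorphic bundles on 2-dimensional noncommutative toric orbifolds}, arXiv preprint, October 2004.
\bibitem{P3} A.~Polishchuk, {\it Boundary $t$-structures on derived categories of abelian surfaces. I}, arXiv:2612.02775.
\bibitem{PS} A.~Polishchuk, A.~Schwarz, {\it Categories of holomorphic vector bundles on noncommutative two-tori}, Comm. Math. Phys. 236 (2003), 135--159.
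\bibitem{Pr} M.~Prest, {\it Purity, spectra and localisation}, Cambridge University Press, 2009.
\bibitem{R} M.~Rieffel, {\it Projective modules over higher-dimensional noncommutative tori}, Canad. J. Math. 40 (1988), 257--338.
\end{thebibliography}
\end{document}
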